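\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Bun}{Bun}
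\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Res}{Resid}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The quantum Kalkman formula]{A short proof of the wall-crossing
formula for Gromov-Witten invariants of git quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Kalkman formula of Gonz\'alez and Woodward expresses the
change in the graph Gromov-Witten potential of a geometric invariant
theory (git) quotient, under a change of polarization, as a sum of
residues of gauged Gromov-Witten invariants. We give a short proof, for
any connected reductive group and a domain curve of any genus. The
master space is an explicit open subset of a $\P^1$-bundle over the
stack of gauged maps. Its properness is inherited, through the generic
point of the curve, from that of the classical master space.
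\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical wall-crossing formula}

Let a connected complex reductive group $G$ act on a smooth projective
variety $X$. A polarization, meaning an ample $G$-line bundle, selects a
semistable locus $X^{\sst}$ and so a git quotient $X\qu G=X^{\sst}/G$.
Throughout, quotients are stacks, cohomology has rational coefficients,
and stable points have finite stabilizers by definition. When
stable=semistable, $X\qu G$ is a proper Deligne-Mumford stack.

Fix two polarizations $\LL_\pm$ and set
\[
\LL_t=\LL_-^{(1-t)/2}\otimes\LL_+^{(1+t)/2}\quad(t\in[-1,1]\cap\Q),
\qquad \NN=\LL_+\otimes\LL_-^{-1}.
\]
Write $X^{\sst}_t$ for the semistable locus of $\LL_t$, and abbreviate
the subscripts $\pm1$ to $\pm$. Kalkman \cite{ka} showed that the
integrals of an equivariant class over the quotients $X\qu_\pm G$ differ
by a sum of residues at the fixed loci which become semistable for
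intermediate $t$. Following Lerman \cite{le} and Thaddeus \cite{th}, one
proves this by localization on the \emph{master space}
\[
\tilde X=Y\qu G,\qquad Y=\P(\LL_-\oplus\LL_+),
\]
where $Y$ is polarized by the bundle $\mO(1)$ with direct image
$\LL_-\oplus\LL_+$. We assume from now on that
\begin{equation}\label{hyp}
\text{stable=semistable for the action of $G$ on $Y$.}
\end{equation}

\subsection{Gauged maps and the adiabatic limit theorem}

Fix a smooth connected projective curve $C$.

\begin{definition}[Gauged maps]
An $n$-marked \emph{gauged map} over a scheme $S$ is a $G$-bundle
$P\to C\times S$ with a family of $n$-marked stable maps
$u:\hat C\to P(X)=P\times_GX$, of the same genus as $C$, whose
projection $\pi:\hat C\to C\times S$ has degree one. Over a point, $u$
consists of a section $u_0:C\to P(X)$ and trees of rational bubbles in
the fibers. The map is \emph{generically in} an invariant open set
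$W\subset X$ if $u_0$ meets $P(W)$.
\end{definition}

For fixed $n$ and $d\in H_2^G(X,\Z)$, let $\MM$ be the Artin stack of
gauged maps of class $d$, and $\MM(W)$ the open substack of maps
generically in $W$. We need two standard properties; see
\cite[Part II]{wo} for background.
\begin{itemize}
\item[(M1)] The morphism from $\MM$ to the stack $\Bun_G$ of $G$-bundles
on $C$ is proper, with finite unramified diagonal. Indeed, it is a
relative Kontsevich space \cite[Theorem 1.4.1]{av}.
\item[(M2)] Relative to the smooth stack of marked prestable curves of
degree one over $C$, the stack $\MM$ is open in the stack of maps to
$X/G$. It therefore has a quasi-smooth derived structure, as in
\cite{stv}, with relative tangent complex $Rp_*e^*T_{X/G}$. Here $p$ is
the universal curve and $e$ the universal map. We write $\T$ for the
absolute tangent complex; its dual is the usual obstruction theory.
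\end{itemize}

Fix a rational Weyl-invariant inner product on cocharacters. A rational
cocharacter $\lambda$ determines the parabolic subgroup $R_\lambda$ on
whose Lie algebra it has non-negative weights, and the rational
character $\C_\lambda$ of $R_\lambda$ given by $(\lambda,\cdot)$. The
\emph{Hilbert-Mumford weight} $\mu_t(x,\lambda)$ is the weight of
$\lambda$ on the fiber of $\LL_t^{-1}$ at $\lim_{z\to0}z^\lambda x$. It
is affine in $t$, and $x\in X^{\sst}_t$ if and only if
$\mu_t(x,\lambda)\le0$ for all $\lambda$.

\begin{definition}[Mundet semistability \cite{mu}]
Let $(P,u)$ be a gauged map and $\sigma$ a reduction of $P$ to
$R_\lambda$. Trivializing $\sigma^*P$ at a general point of $C$ turns
the value of $u_0$ into a point $x\in X$, called a \emph{general value}.
For rational $\rho>0$ put
\[
\mu_R(\sigma,\lambda)=\deg(\sigma^*P\times_{R_\lambda}\C_\lambda),
\qquad
m_t(\sigma,\lambda)=\mu_R(\sigma,\lambda)+\rho\,\mu_t(x,\lambda).
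\]
The map is \emph{Mundet semistable} for $\LL_t^\rho$ if
$m_t(\sigma,\lambda)\le0$ for all $(\sigma,\lambda)$, and \emph{stable}
if the inequality is strict for $\lambda\ne0$.
\end{definition}

Let $\M_\pm^\rho\subset\MM$ be the Mundet semistable locus for
$\LL_\pm^\rho$. Let $\ev:\MM\to(X/G)^n$ be evaluation at the markings,
and $f:\MM\to\ol\M_n(C)$ the forgetful map to degree one stable maps to
$C$. Given $\beta_n\in H(\ol\M_n(C))$, the \emph{gauged potentials} are
the series of virtual integrals
\[
\tau^{G,\rho}_{X,\pm}(\alpha)=\sum_{n,d}\frac{q^d}{n!}
\int_{[\M^\rho_\pm]}\ev^*(\alpha,\dots,\alpha)\cup f^*\beta_n,
\qquad\alpha\in H_G(X).
\]
Identities and limits of such series are meant separately for each $n$
and $d$. They extend by multilinearity to classes $\alpha$ whose
coefficients are finite sums of powers of $q$.

Woodward's quantum Kirwan map $\kappa^G_{X,\pm}$ goes from the
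equivariant quantum cohomology of $X$ to the (circle-equivariant)
quantum cohomology of $X\qu_\pm G$. The graph potential
$\tau_{X\qu_\pm G}$ counts stable maps to $C\times(X\qu_\pm G)$ of
degree one over $C$. As in \cite{gw}, these two maps enter only through
the following result, which concerns one polarization at a time.

\begin{theorem}[Adiabatic limit theorem, {\cite[Part I, Theorem 1.5]{wo}}]
\label{adiabatic}
Suppose that stable=semistable for $(X,\LL_\pm)$, and also for gauged
maps of each class once $\rho$ is large. Then
\[
\tau_{X\qu_\pm G}\circ\kappa^G_{X,\pm}
=\lim_{\rho\to\infty}\tau^{G,\rho}_{X,\pm}.
\]
\end{theorem}

\noindent
If classes $\beta_n$ are inserted, the insertions on the two sides are
the boundary restrictions of common classes on the moduli spaces of
scaled curves of \cite{wo}.

\subsection{The quantum Kalkman formula}

For a primitive cocharacter $\zeta$, denote its image by
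$\C^\times_\zeta$, its centralizer by $G_\zeta$, and its fixed locus by
$X^\zeta$.

\begin{definition}[Fixed gauged maps]
A gauged map with structure group $G_\zeta$ is \emph{$\zeta$-fixed} if,
for some $m>0$ (locally on the base), the automorphisms $z^{m\zeta}$ of
$P$ lift to a homomorphism $\C^\times\to\Aut(P,u)$. Then $u_0$ takes
values in a component of $X^\zeta$, and we denote by $k$ the weight of
$\zeta$ on $\NN$ along that component. Let $\FF_\zeta$ be the stack of
$n$-marked $\zeta$-fixed maps with $k\ge0$ whose class in $H_2^G(X,\Z)$
is $d$. Let $F^\rho_{\zeta,t}\subset\FF_\zeta$ be the locus that is
Mundet semistable for $G_\zeta$ and $\LL^\rho_t$.
\end{definition}

On $\FF_\zeta$ the complex $\T$ splits into its fixed part $\T^\fix$ and
its moving part $\nu$, the \emph{virtual normal complex}. Integrals over
fixed maps are taken modulo $\C^\times_\zeta$, in the following sense.
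Let $F\subset\FF_\zeta$ be a connected open substack whose automorphism
groups have identity component $\C^\times$, covering $\C^\times_\zeta$
with degree $b$. Let $\ol F$ be the rigidification of $F$ along this
subgroup, and suppose that $\ol F$ is proper. Its virtual tangent
complex is the cone of the infinitesimal action
$\zeta:\mO[1]\to\T^\fix$. We have $H(F)=H(\ol F)[\xi]$, where the
equivariant parameter $\xi$ is the first Chern class of a rational line
bundle of $\zeta$-weight one. Set
\begin{equation}\label{intF}
\int_{[F]}\sum_ia_i\xi^i=\frac1b\sum_i\xi^i\int_{[\ol F]}a_i,
\qquad a_i\in H(\ol F).
\end{equation}
Let $\Res_\xi$ denote the coefficient of $\xi^{-1}$. It is independent
of the choice of $\xi$: two choices differ by a nilpotent class on
$\ol F$, and such a shift changes a Laurent polynomial by a derivative.

\begin{definition}[Fixed point potential]
Summing \eqref{intF} over connected components, put
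\[
\tau^\rho_{X,\zeta,t}(\alpha)=\sum_{n,d}\frac{q^d}{n!}
\int_{[F^\rho_{\zeta,t}]}
\ev^*(\alpha,\dots,\alpha)\cup f^*\beta_n\cup\Eul(\nu)^{-1}.
\]
\end{definition}

The following is the main theorem of Gonz\'alez-Woodward \cite{gw}.

\begin{theorem}[Quantum Kalkman formula]\label{main}
Assume \eqref{hyp}. Then
\[
\tau_{X\qu_+G}\circ\kappa^G_{X,+}-\tau_{X\qu_-G}\circ\kappa^G_{X,-}
=\lim_{\rho\to\infty}\sum_{[\zeta],\,t\in(-1,1)}
\Res_\xi\tau^\rho_{X,\zeta,t},
\]
where $[\zeta]$ runs over conjugacy classes of primitive cocharacters.
For $\rho$ beyond a bound depending on $d$ but not on $n$, each
coefficient of the sum on the right is defined, has finitely many terms,
and is independent of $\rho$.
\end{theorem}

\begin{remark}
We have spelled out two conventions that are implicit in \cite{gw}.
First, the sum there is over unparametrized subgroups
$\C^\times_\zeta$, while the sign of the residue depends on a choice
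between $\zeta$ and $-\zeta$. The condition $k\ge0$ makes this choice and
counts each fixed map once; we shall see that $k=0$ does not occur.
Second, the factor $1/b$ says that automorphisms are counted modulo
$\C^\times_\zeta$ itself and not modulo its cover. Thus multiply covered
bubbles carry their usual weights from localization on stable maps.
\end{remark}

For vector space targets, a wall-crossing formula for gauged invariants
was found by Cieliebak-Salamon \cite{cs}. The proof of Theorem
\ref{main} in \cite{gw}, which is also the basis of the $K$-theoretic
version \cite{gwk}, first treats finite $\rho$. It extends Schmitt's git
construction \cite{schmitt} to bundles with pairs of maps and level
structures, forms a master space from determinant line bundles on quot
schemes, pulls this back along a relative Givental morphism, and embeds
the result in a smooth stack. Halpern-Leistner and Fernandez Herrero
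\cite{hh} have since constructed the semistable moduli spaces without
git, by means of $\Theta$-stratifications and affine Grassmannians.

The proof below uses none of these constructions, and no result of
\cite{gw}. It bypasses the formula at finite $\rho$ and works directly
at $\rho=\infty$, where stability is a condition at the generic point of
$C$. A point of our master space is a gauged map together with a vector,
possibly zero or infinite, in one fiber of a line bundle on $C$. The
main observation, Lemma \ref{transfer}, is that in a one-parameter
family this vector can be moved to the generic point of $C$. There it
defines a point of $\tilde X$, and limits in $\tilde X$ determine limits
of gauged maps. One application of virtual localization then gives the
formula.

Several ideas are borrowed. The plan of combining localization on a
master space with Theorem \ref{adiabatic}, and the description of fixed
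points as reducible maps, come from \cite{gw}. Master spaces that are
open in a $\P^1$-bundle over an Artin stack appear in Kiem-Li \cite{kl}
and Zhou \cite{zh}. Extending a map first at the generic point of the
special fiber and then across codimension two is the method of
Ciocan-Fontanine-Kim-Maulik \cite{ckm}. Lemma \ref{large}, which serves
only to match our stacks with those in Theorem \ref{main}, is a uniform
version of large-area results in \cite[Section 6]{gsw}, \cite{gw} and
\cite{hh}.

\section{The classical master space}

In this section we record two elementary facts about $Y$. Replacing
$\LL_\pm$ by a common power rescales $\rho$ and, by the Hilbert-Mumford
criterion, preserves \eqref{hyp}. So we may assume that $\LL_\pm$ embeds
$X$ in the space of lines $\P(V_\pm)$ of a $G$-module $V_\pm$. Then
$\mu_\pm(x,\lambda)$ is the lowest $\lambda$-weight occurring in the
line $\LL^{-1}_{\pm,x}\subset V_\pm$, and $Y\subset\P(V_-\oplus V_+)$
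consists of the points $[v_-:v_+]$ with $v_\pm\in\LL^{-1}_{\pm,x}$ for
some $x$.

The ratio $v_-/v_+$ identifies $Y$ with the total space of $\NN$
completed by a section at infinity. We say that a point of a completed
line bundle has \emph{type} $+$ if it is zero, type $-$ if it is
infinite, and type $\circ$ otherwise. The Hilbert-Mumford weight of a
point $y\in Y$ over $x$ is
\begin{equation}\label{muY}
\mu(y,\lambda)=
\begin{cases}
\mu_\pm(x,\lambda)&\text{if $y$ has type $\pm$,}\\
\min(\mu_-(x,\lambda),\mu_+(x,\lambda))&\text{if $y$ has type $\circ$.}
\end{cases}
\end{equation}
Put $U_\pm=X^{\sst}_\pm$ and
$U=U_\circ=\bigcup_{t\in[-1,1]}X_t^{\sst}$.

\begin{lemma}[The semistable locus, cf.\ \cite{th}]\label{locus}
A point of $Y$ of type $i\in\{+,-,\circ\}$ is semistable if and only if
it lies over $U_i$.
\end{lemma}

\begin{proof}
The invariant sections of $\mO(j)$ are spanned by the invariant sections
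of the bundles $\LL_-^a\otimes\LL_+^{j-a}$, $0\le a\le j$. Such a section
vanishes at all points of type $+$ if $a>0$, and at all points of type
$-$ if $a<j$. In the remaining cases it vanishes at $y$ exactly when it
vanishes at the image of $y$ in $X$.
\end{proof}

\begin{lemma}[Uniform Hilbert-Mumford criterion]\label{gap}
There is an $\eps>0$ with the following properties.
\begin{itemize}
\item[(a)] If $y\in Y^{\sst}$, then $\mu(y,\lambda)\le-\eps\|\lambda\|$
for all $\lambda$.
\item[(b)] If $y\notin Y^{\sst}$, then
$\mu(y,\lambda)\ge\eps\|\lambda\|$ for some $\lambda\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $\lambda$ is conjugate into a fixed maximal torus. For $\lambda$
in that torus, $\mu(y,\lambda)$ is the minimum of $\lambda$ on the
weight polytope of $y$. If $y$ is semistable then it is stable, so the
polytopes of all its translates contain $0$ in their interiors. If $y$
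is unstable, the polytope of some translate misses $0$. Only finitely
many polytopes occur.
\end{proof}

Suppose that $x\in U$ is fixed by $\zeta$ and that the weight
$k=\mu_-(x,\zeta)-\mu_+(x,\zeta)$ is non-negative. Applying
\eqref{muY} and Lemma \ref{gap}(a) to $\pm\zeta$ gives
\begin{equation}\label{signs}
\mu_+(x,\zeta)\le-\eps\|\zeta\|,\qquad\mu_-(x,\zeta)\ge\eps\|\zeta\|.
\end{equation}
Hence $k>0$, and $x$ is semistable for exactly one $t$, namely the zero
of $\mu_t(x,\zeta)$, which lies in $(-1,1)$.

\begin{remark}
The torus case is stated in the introduction of \cite{gw} with a
finiteness hypothesis for $\LL_\pm$ only. For its fixed point terms to be
defined, stabilizers of points of $U$ must also have dimension at most
one. These conditions imply \eqref{hyp}. Otherwise some $\lambda\neq0$
fixes a semistable point of $Y$, necessarily of type $\circ$, lying over
some $x$. The weight polytopes $\Delta_t$ of $x$ for $\LL_t$ then lie in
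$\lambda^\perp$, and $\{t\mid0\in\Delta_t\}$ is a non-empty closed
interval in $(-1,1)$. At an endpoint, $0$ is not interior to $\Delta_t$
in $\lambda^\perp$. So $\ol{Gx}$ contains a point of $U$ whose stabilizer
has dimension at least two.
\end{remark}

\section{Wall-crossing for gauged maps}

In this section we prove Theorem \ref{main}. We construct the master
space, localize on it, and finally compare generic semistability with
Mundet semistability. Fix $n$ and $d$, and choose $c>0$ with
$\langle c_1^G(\LL_\pm),d\rangle\le c$. Bubbles have non-negative
degree, so every gauged map of class $d$ satisfies
\begin{equation}\label{degree}
\deg u_0^*P(\LL_t)\le c,\qquad t\in[-1,1].
\end{equation}

\subsection{Construction of the master space}

The universal contraction $\pi:\hat C\to C\times\MM$ is proper, and it
has finite Tor-dimension because its source is flat and its target is
smooth over $\MM$. Choose a point $o\in C$ and define line bundles
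\[
N=\det R\pi_*e^*\NN\ \text{ on }C\times\MM,\qquad
\Lambda=N|_{\{o\}\times\MM}\ \text{ on }\MM.
\]
All we use about $N$ is that it equals $e^*\NN$ wherever $\pi$ is an
isomorphism. Let $\ol\Lambda\to\MM$ be the $\P^1$-bundle obtained by
completing $\Lambda$ at infinity. The next definition imitates Lemma
\ref{locus}.

\begin{definition}[Master space]
Let $\ZZ\subset\ol\Lambda$ consist of the triples $(P,u,\ell)$ such that
$(P,u)$ is generically in $U_i$, where $i$ is the type of $\ell$.
\end{definition}

This substack is open, since it is obtained from
$\ol\Lambda|_{\MM(U)}$ by deleting a closed subset of each of the two
sections. In particular it is quasi-smooth. Its locus of type $\pm$ is
$\M_\pm:=\MM(X_\pm^{\sst})$. Its locus $\ZZ^\circ$ of type $\circ$ is
the bundle of non-zero vectors in $\Lambda$ over $\MM(U)$.

\begin{proposition}[Properness of the master space]\label{proper}
The stack $\ZZ$ is a proper Deligne-Mumford stack.
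\end{proposition}

We first prove two lemmas.

\begin{lemma}[Boundedness]\label{bounded}
The stack $\MM(U)$ is of finite type, and each of its points satisfies
$\mu_R(\sigma,\lambda)\le(c/\eps)\|\lambda\|$ for all $(\sigma,\lambda)$.
\end{lemma}

\begin{proof}
A $G$-bundle $P$ has a Harder-Narasimhan reduction to $R_\delta$, where
the rational cocharacter $\delta$ is its slope. The bundles with
$\|\delta\|$ bounded lie in an open substack of $\Bun_G$ of finite type
\cite[Section 2]{schieder}. For any $G$-module $V$, the filtration of
$P(V)$ by $\delta$-weights has in weight $j$ a semistable quotient of
slope $j$ \cite[Theorem 3.18]{rr}. Hence the degree of a line subbundle
of $P(V)$ is at most the lowest $\delta$-weight occurring in its general
fiber.

Apply this to $u_0^*P(\LL_\pm^{-1})\subset P(V_\pm)$. For a general value
$x\in U$, we obtain from \eqref{degree} and Lemma \ref{gap}(a)
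\[
-c\le\min(\mu_-(x,\delta),\mu_+(x,\delta))\le-\eps\|\delta\|.
\]
So $\|\delta\|\le c/\eps$, and $\MM(U)$ is of finite type by (M1).

For the last assertion, scale $\lambda$ so that $(\lambda,\cdot)$ is the
highest weight of an irreducible module $V$. Then $\sigma$ defines a
line subbundle of $P(V)$ of degree $\mu_R(\sigma,\lambda)$, and all
$\delta$-weights of $V$ are at most $\|\delta\|\,\|\lambda\|$.
\end{proof}

Let $R$ be a discrete valuation ring over $\C$, with fraction field $K$
and uniformizer $\varpi$. Let $A$ be the local ring of
$C_R=C\times\Spec R$ at the generic point of the special fiber. It is a
discrete valuation ring with fraction field $K(C)$ and the same
uniformizer $\varpi$. A gauged map over $K$ restricts to a morphism
$\Spec K(C)\to X/G$, and one over $R$ restricts to a morphism
$\Spec A\to X/G$.

\begin{lemma}[Transfer to the generic point]\label{transfer}
Let $(P_K,u_K,\ell)\in\ZZ(K)$. The morphism $\Spec K(C)\to X/G$ has a
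lift $y:\Spec K(C)\to\tilde X\subset Y/G$ with the following property.
Let $(P,u)$ be any gauged map over $R$ extending $(P_K,u_K)$. Extend
$\ell$ over $R$ and $y$ over $A$, using the properness of
$\ol\Lambda\to\MM$ and of $Y/G\to X/G$. Then
\[
(P,u,\ell)\in\ZZ(R)\iff y\in\tilde X(A).
\]
The same $y$ has this property after any extension of $R$.
\end{lemma}

\begin{proof}
Extend the line bundle $N_K$ on $C_K$ to a line bundle $N'$ on the
regular scheme $C_R$. Choose a generator $s$ of $N'$ near the point $o$
of the special fiber. Thus $s$ generates $N'$ both along
$\{o\}\times\Spec R$ and on $\Spec A$. Write $\ell=a\,s(o)$ with
$a\in K\cup\{\infty\}$, and define
\[
y=a\,s|_{\Spec K(C)}.
\]
Since $N=e^*\NN$ at the generic point, this is a point of $Y/G$. It has
the same type as $\ell$, so it lies in $\tilde X$ by Lemma \ref{locus}.

Now let $(P,u)$ be an extension, possibly after enlarging $R$ and pulling
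back $N'$ and $s$. Its line bundle $N$ agrees with $N'$ off the special
fiber, which is the prime divisor $\varpi=0$. Hence $N=\varpi^jN'$ for
some $j\in\Z$. With respect to the generator $\varpi^js$, both $\ell$
and $y$ have coordinate $a\varpi^{-j}$. Their specializations therefore
have the same type $i$. Each side of the equivalence now says that the
special fiber of $(P,u)$ is generically in $U_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proper}]
By Lemma \ref{bounded}, $\ZZ$ is of finite type, so we may check the
valuative criteria on discrete valuation rings.

\emph{Separatedness.} Take two $R$-points of $\ZZ$ and an isomorphism
between them over $K$. Lemma \ref{transfer} gives two $A$-points of
$\tilde X$ extending the same $y$. As $\tilde X$ is separated, their
identification over $K(C)$ extends over $A$. So the isomorphism between
the two $G$-bundles on $C_K$ extends to every point of codimension one
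in $C_R$. It then extends to $C_R$, since $G$ is affine and $C_R$ is
normal. The rest of the isomorphism extends because
$\ol\Lambda\to\Bun_G$ is separated.

In particular, the automorphism group of a point of $\ZZ$ is proper. It
maps with finite kernel to the affine group $\Aut(P)$, so it is finite,
and $\ZZ$ is Deligne-Mumford.

\emph{Existence of limits.} Take a $K$-point of $\ZZ$ and the associated
point $y$. A proper Deligne-Mumford stack in characteristic zero
satisfies the valuative criterion after adjoining only a root of the
uniformizer \cite[Theorem 3.1]{bv}. So after replacing $R$ by some
$R[\varpi^{1/r}]$, the point $y$ extends to $\Spec A\to\tilde X$.

This extension includes a $G$-bundle on $\Spec A$ that agrees with $P_K$
over $K(C)$. Spreading it out and gluing it to $P_K$ gives a $G$-bundle
on the complement of finitely many closed points of $C_R$. This bundle
extends to a bundle $P$ on $C_R$. Indeed, for an embedding
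$G\subset GL(V)$, the associated vector bundle extends because $C_R$ is
regular of dimension two, and the reduction to $G$ extends because
$GL(V)/G$ is affine.

By (M1), after a further extension of $R$ the map $u_K$ extends to a
stable map $u$ to $P(X)$. A section of $P(Y)$ over $K(C)$ has only one
extension over $A$, so the extension of $y$ in Lemma \ref{transfer} is
the one already found in $\tilde X$. Hence $(P,u,\ell)\in\ZZ(R)$.
\end{proof}

\subsection{Analysis of the fixed loci}

Let $\C^\times$ act on $\ZZ$ by scaling $\Lambda$ with weight $-1$, and
let $\hbar$ be the equivariant parameter. The \emph{fixed stack} is the
union, over $r>0$, of the stacks of points equivariant for the $r$-fold
cover of $\C^\times$. We use virtual localization \cite{gp} in the form
of \cite[Theorem D]{aklpr}, which applies to every quasi-smooth
Deligne-Mumford stack of finite type. Since $\ZZ$ is proper, it says that
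the fixed stack is closed and that, for every equivariant class $a$,
\begin{equation}\label{loc}
\sum_B\int_{[B]}\frac{a}{\Eul(\nu_B)}=\int_{[\ZZ]}a\ \in\Q[\hbar].
\end{equation}
Here $B$ runs over the connected components of the fixed stack. The fixed
part of the tangent complex defines $[B]$, and the moving part is
$\nu_B$.

The action is trivial on $\M_\pm$. Their normal line bundles have Euler
classes $\pm(c_1(\Lambda)-\hbar)$, so $\M_\pm$ are open and closed in
the fixed stack. On the complement we have
\begin{equation}\label{hbar}
\ZZ^\circ/\C^\times=\MM(U),\qquad\hbar=c_1(\Lambda).
\end{equation}
Let $F_\zeta\subset\FF_\zeta$ be the locus of maps generically in $U$.
By \eqref{signs} it has $k>0$, and it is the disjoint union over
$t\in(-1,1)$ of the loci of maps generically in $X^{\sst}_t$. Let
$\hat F_\zeta\to F_\zeta$ be the bundle of non-zero vectors in $\Lambda$.

\begin{lemma}[Fixed points of type $\circ$]\label{fixed}
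The fixed stack of $\ZZ^\circ$ is $\bigsqcup_{[\zeta]}\hat F_\zeta$, and
$\zeta$ acts on $\Lambda|_{F_\zeta}$ with weight $k$.
\end{lemma}

\begin{proof}
Consider a gauged map over a connected scheme $S$ with a non-trivial
homomorphism $\gamma:\C^\times\to\Aut(P,u)$. By (M1), $\gamma$ is
determined by its action on $P$. The conjugacy class of a cocharacter is
locally constant in families. Hence there are an $m>0$ and a primitive
$\zeta$, unique up to conjugacy, such that
\[
\{p\in P\mid\gamma(z)p=p\,z^{m\zeta}\text{ for all }z\}
\]
is a reduction of $P$ to $G_\zeta$. This makes $(P,u)$ a $\zeta$-fixed
map, and extension of structure group is the inverse construction. The
weight of $\gamma$ on $N$ is constant on $C\times S$, and it equals $mk$
where $\pi$ is an isomorphism. So $\gamma$ has weight $mk$ on $\Lambda$.

An $S$-point of $\ZZ^\circ$ equivariant for the $r$-fold cover is a
triple $(P,u,\ell)$ with a homomorphism $\gamma$ that undoes the scaling
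of $\ell$, that is, has weight $r$ on $\Lambda$. By the above it is a
point of some $\hat F_\zeta$. Conversely, a point of $\hat F_\zeta$ on
which $z^{m\zeta}$ lifts is equivariant for $r=mk$.
\end{proof}

\begin{proposition}[Wall-crossing at infinite area]\label{infinite}
For every $a\in H(\MM(U))$,
\[
\int_{[\M_+]}a-\int_{[\M_-]}a
=\sum_{[\zeta]}\Res_\xi\int_{[F_\zeta]}\frac{a}{\Eul(\nu)}.
\]
The integrals on the right are defined, and the sum is finite.
\end{proposition}

\begin{proof}
By Proposition \ref{proper} and Lemma \ref{fixed},
$\bigsqcup\hat F_\zeta$ is a proper Deligne-Mumford stack, so it has
finitely many components. Let $\hat F\to F$ be one of them. The
automorphisms of a point of $F$ that fix $\ell$ form a finite group.
Thus the identity component of its automorphism group is the image of
the lift $\gamma$ of $z^{m\zeta}$. The kernel of $\gamma$ consists of
$m$-th roots of unity and is locally constant by (M1), so the degree $b$
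is constant on $F$. The identity component has weight $bk$ on $\Lambda$.
Therefore $\hat F\to\ol F$ is a gerbe with cyclic group of order $bk$.
In particular, $\ol F$ is proper.

The tangent complex of $\ZZ^\circ$ is the fiber of a morphism
$\T\to\mO[1]$, whose composition over $\hat F$ with
$\zeta:\mO[1]\to\T$ is multiplication by $k\ne0$. So its moving part is
$\nu$, and its fixed part maps isomorphically to the cone of
$\zeta:\mO[1]\to\T^\fix$. The obstruction theory of $\hat F$ is thus
pulled back from $\ol F$, and $[\hat F]$ pushes forward to
$[\ol F]/bk$.

Choose $\xi=c_1(\Lambda)/k$, so that $\hbar=k\xi$ by \eqref{hbar}.
Writing $a/\Eul(\nu)=\sum_ia_i\xi^i$ with $a_i\in H(\ol F)$, we find
\[
\Res_\hbar\int_{[\hat F]}\frac a{\Eul(\nu)}
=\Res_\hbar\frac1{bk}\sum_i\Big(\frac\hbar k\Big)^i\int_{[\ol F]}a_i
=\frac1b\int_{[\ol F]}a_{-1}
=\Res_\xi\int_{[F]}\frac a{\Eul(\nu)}.
\]
The remaining fixed loci contribute
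\[
\Res_\hbar\int_{[\M_\pm]}\frac{a}{\pm(c_1(\Lambda)-\hbar)}
=\mp\int_{[\M_\pm]}a.
\]
The map $\ZZ\to\MM(U)$ is invariant, so $a$ pulls back to an equivariant
class. By \eqref{loc}, these residues sum to zero.
\end{proof}

\begin{example}[Projective space]
Let $G=\C^\times$ scale the chart $\C^h$ of $X=\P^h$, and let $\LL_\pm$
be $\mO(2)$ with weight $\pm1$ at the origin. Then $U_-=\emptyset$,
$U_+=\C^h-\{0\}$ and $U=\C^h$. Take $C=\P^1$, $n=0$, and the class for
which $P$ has degree $l\ge0$ and $u$ has intersection number zero with
the hyperplane at infinity. No bubbles occur, and
$\MM(U)=\C^{h(l+1)}/\C^\times$. The bundle $\Lambda$ has weight $k=2$, so
$\ZZ$ is the weighted projective space $\P(1,\dots,1,2)$. Its fixed loci
are $\M_+=\P^{h(l+1)-1}$ and the orbifold point. Proposition
\ref{infinite} computes the integral of the $j$-th power of the
hyperplane class over $\M_+$ as $\Res_\xi\xi^{j-h(l+1)}$.
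\end{example}

\subsection{Proof of the wall-crossing formula}

It remains to recognize $\M_\pm$ and $F_\zeta$ as the stacks in Theorem
\ref{main}.

\begin{lemma}[Large area]\label{large}
Let $\rho>c/\eps^2$.
\begin{itemize}
\item[(a)] We have $\M^\rho_\pm=\M_\pm$, and all its points are Mundet
stable.
\item[(b)] For each $\zeta$, we have
$\bigsqcup_{t\in(-1,1)}F^\rho_{\zeta,t}=F_\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Generically semistable maps are Mundet semistable.} For a point
of $\M_\pm$ and $\lambda\neq0$, Lemmas \ref{gap}(a) and \ref{bounded}
give
\[
m_\pm(\sigma,\lambda)\le(c/\eps-\rho\eps)\|\lambda\|<0.
\]
Next take a point of $F_\zeta$. A pair $(\sigma,\lambda)$ for $G_\zeta$
induces one for $G$ with the same weights, so Lemma \ref{bounded} applies
to it. For the trivial reduction $\sigma_0$, that lemma and
\eqref{signs} give $m_-(\sigma_0,\zeta)>0>m_+(\sigma_0,\zeta)$. Hence
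$m_t(\sigma_0,\zeta)=0$ for a unique $t\in(-1,1)$, and this $t$ is
locally constant on $F_\zeta$. For any other $t$, one of $\pm\zeta$
destabilizes the map. For this $t$, adding a rational multiple of $\zeta$
to $\lambda$ does not change $m_t(\sigma,\lambda)$. Since $k\neq0$, we
may thereby arrange that $\mu_-(x,\lambda)=\mu_+(x,\lambda)$. The same two
lemmas then give
$m_t(\sigma,\lambda)\le(c/\eps-\rho\eps)\|\lambda\|\le0$.

\emph{All other maps are Mundet unstable.} In (a), let $H=G$ and
$t=\pm1$, and take a map not generically in $U_\pm$. In (b), let
$H=G_\zeta$ and $t\in(-1,1)$, and take a point of $\FF_\zeta$ not
generically in $U$. By \eqref{muY} and Lemma \ref{gap}(b), a general
value $x$ satisfies
\[
\max_{\lambda\neq0}\mu_t(x,\lambda)/\|\lambda\|\ge\eps.
\]
The maximum is attained in $H$, because Kempf's parabolic contains the
stabilizer of $x$ and each of its maximal tori contains a maximizer
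\cite[Section 3]{ke}.

A dense open subset of $C$ maps into a single Kirwan-Ness stratum of
$(X,H,\LL_t)$. By \cite[Sections 12--13]{ki}, this stratum has the form
$H\times_{R_\lambda}W$, where now $R_\lambda\subset H$, and every
$x\in W$ has the following properties:
\begin{itemize}
\item $\|\lambda\|$ is the above maximum, and
$\mu_t(x,\lambda)=\|\lambda\|^2$;
\item $\lim_{z\to0}z^\lambda x$ is semistable for the Levi quotient of
$R_\lambda$ and the polarization $\LL_t\otimes\C_\lambda$.
\end{itemize}
Projection of the stratum to $H/R_\lambda$ defines a reduction $\sigma$.
Taking limits defines a section $\bar u$ of $\bar P(X)$, where $\bar P$
is the Levi bundle of $\sigma$. Both extend over $C$ by projectivity. By
the second property, some invariant section of a power of
$\LL_t\otimes\C_\lambda$ has non-zero pullback under $\bar u$, so
\[
\deg\bar u^*\bar P(\LL_t)+\mu_R(\sigma,\lambda)\ge0.
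\]
Embed $X$ by a power $\LL_t^j$. Projection to the lowest
$\lambda$-weight of a general value is a non-zero map
$u_0^*P(\LL_t^{-j})\to\bar u^*\bar P(\LL_t^{-j})$. Thus
$\deg\bar u^*\bar P(\LL_t)\le c$ by \eqref{degree}. It follows that
\[
m_t(\sigma,\lambda)\ge-c+\rho\|\lambda\|^2\ge-c+\rho\eps^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{infinite} to
$a=\ev^*(\alpha,\dots,\alpha)\cup f^*\beta_n$. By Lemma \ref{large}, for
every $\rho>c/\eps^2$ the result is the $(n,d)$ coefficient of the
identity
\[
\tau^{G,\rho}_{X,+}-\tau^{G,\rho}_{X,-}
=\sum_{[\zeta],\,t\in(-1,1)}\Res_\xi\tau^\rho_{X,\zeta,t},
\]
and neither side of that coefficient depends on $\rho$. The hypotheses
of Theorem \ref{adiabatic} hold by \eqref{hyp}, restricted to the two
sections of $Y$, and by Lemma \ref{large}(a). That theorem identifies
the limit of the left side with
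$\tau_{X\qu_+G}\circ\kappa^G_{X,+}-\tau_{X\qu_-G}\circ\kappa^G_{X,-}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{av} D. Abramovich and A. Vistoli, Compactifying the space of
stable maps, \emph{J. Amer. Math. Soc.} 15 (2002).

\bibitem{aklpr} D. Aranha, A. A. Khan, A. Latyntsev, H. Park and C. Ravi,
Virtual localization revisited, \emph{Adv. Math.} (2025);
arXiv:2207.01652.

\bibitem{bv} G. Bresciani and A. Vistoli, An arithmetic valuative
criterion for proper maps of tame algebraic stacks, \emph{Manuscripta
Math.} 173 (2024); arXiv:2210.03406.

\bibitem{cs} K. Cieliebak and D. Salamon, Wall crossing for symplectic
vortices and quantum cohomology, \emph{Math. Ann.} 335 (2006).

\bibitem{ckm} I. Ciocan-Fontanine, B. Kim and D. Maulik, Stable quasimaps
to GIT quotients, \emph{J. Geom. Phys.} 75 (2014); arXiv:1106.3724.

\bibitem{gsw} E. Gonz\'alez, P. Solis and C. Woodward, Properness for
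scaled gauged maps, \emph{J. Algebra} 490 (2017); arXiv:1606.01383.

\bibitem{gw} E. Gonz\'alez and C. Woodward, A wall-crossing formula for
Gromov-Witten invariants under variation of git quotient, \emph{Math.
Ann.} 388 (2024); arXiv:1208.1727.

\bibitem{gwk} E. Gonz\'alez and C. Woodward, Quantum Kirwan for quantum
K-theory, arXiv:1911.03520.

\bibitem{gp} T. Graber and R. Pandharipande, Localization of virtual
classes, \emph{Invent. Math.} 135 (1999).

\bibitem{hh} D. Halpern-Leistner and A. Fernandez Herrero, The structure
of the moduli of gauged maps from a smooth curve, arXiv:2305.09632.

\bibitem{ka} J. Kalkman, Cohomology rings of symplectic quotients,
\emph{J. Reine Angew. Math.} 458 (1995).

\bibitem{ke} G. Kempf, Instability in invariant theory, \emph{Ann. of
Math.} 108 (1978).

\bibitem{kl} Y.-H. Kiem and J. Li, A wall crossing formula of
Donaldson-Thomas invariants without Chern-Simons functionals,
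\emph{Asian J. Math.} 17 (2013).

\bibitem{ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and
algebraic geometry}, Princeton University Press, 1984.

\bibitem{le} E. Lerman, Symplectic cuts, \emph{Math. Res. Lett.} 2
(1995).

\bibitem{mu} I. Mundet i Riera, A Hitchin-Kobayashi correspondence for
K\"ahler fibrations, \emph{J. Reine Angew. Math.} 528 (2000).

\bibitem{rr} S. Ramanan and A. Ramanathan, Some remarks on the
instability flag, \emph{T\^ohoku Math. J.} 36 (1984).

\bibitem{schieder} S. Schieder, The Harder-Narasimhan stratification of
the moduli stack of $G$-bundles via Drinfeld's compactifications,
\emph{Selecta Math.} 21 (2015); arXiv:1212.6814.

\bibitem{schmitt} A. Schmitt, \emph{Geometric invariant theory and
decorated principal bundles}, European Mathematical Society, 2008.

\bibitem{stv} T. Sch\"urg, B. To\"en and G. Vezzosi, Derived algebraic
geometry, determinants of perfect complexes, and applications to
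obstruction theories for maps and complexes, \emph{J. Reine Angew.
Math.} 702 (2015).

\bibitem{th} M. Thaddeus, Geometric invariant theory and flips,
\emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem{wo} C. Woodward, Quantum Kirwan morphism and Gromov-Witten
invariants of quotients I, II, III, \emph{Transform. Groups} 20 (2015);
arXiv:1204.1765, 1408.5864, 1408.5869. Statements are cited from the
arXiv versions.

\bibitem{zh} Y. Zhou, Quasimap wall-crossing for GIT quotients,
\emph{Invent. Math.} 227 (2022); arXiv:1911.02745.

\end{thebibliography}

\end{document}
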